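\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Symmetries of SU($N_f$) Skyrmion with Wess-Zumino-Witten constraints: exact BFT conversion and BRST cohomology}

\bigskip
{\bf ABSTRACT}
\end{center}
\begin{quotation}
We convert the second class constraints which the Wess-Zumino-Witten term imposes on the SU($N_f$) Skyrmion into first class ones, in closed form and for all $N_f\geq3$ and $N_c$. The real Batalin-Fradkin-Tyutin conversion covers the whole region of spin below $N_c/2$, and a Chern number forbids it above this bound. The Hamiltonian and Lagrangian approaches give the same gauge symmetries, which hold off shell and are proved to be complete. The gauge invariant phase space is a dense open subset of $CP^{2N_f-1}$, and carries the spin-flavor algebra at finite $N_c$. Finally, we construct a BRST invariant Lagrangian and compute the cohomology of a polynomial BRST operator. It consists of the symmetric quark model multiplet at ghost number zero and a tower of high spins at ghost number $N_f-2$.
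\end{quotation}

\section{Introduction}

In the Skyrme model, baryons are obtained by quantizing the collective rotations of a chiral soliton \cite{anw}. With three or more flavors the Wess-Zumino-Witten (WZW) term restricts these rotations \cite{wit,gua}. Cherman, Cohen, Dulaney and Lynch \cite{ccdl} showed that it leaves no dynamical zero modes in the four kaonic directions of SU(3). Recently, Tsukamoto \cite{tsu} found from a mode expansion that these directions have no kinetic term and produce second class constraints. In both works the exotic baryons disappear from the spectrum.

Second class constraints \cite{dir} can be turned into first class ones by the auxiliary field method of Batalin, Fradkin and Tyutin (BFT) \cite{bft}, which was applied to the SU(2) Skyrmion in Ref.~\cite{on}. Hong, Kim and Park \cite{hkp} showed that the Hamiltonian and Lagrangian approaches give the same gauge symmetry for the converted SU(2) model. They also constructed its BRST invariant Lagrangian and proposed an extension to SU(3). In the subsequent SU(3) treatment \cite{hp}, the strange directions were expanded in $1/N_c$, and only the two constraints of the SU(2) sphere were converted. To our knowledge the kaonic constraints have never been converted. Their bracket matrix is built from the noncommuting components of the spin, and it changes signature on the constraint surface.

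The aim of this paper is to solve this problem exactly for all $N_f$ and $N_c$, with the model of Ref.~\cite{hkp} as the two-flavor case. In section 2, we construct global Darboux variables and an abelian conversion for spin below $N_c/2$, and prove that this bound is optimal. In section 3, we derive the gauge transformations and the exact spin-flavor generators in the Hamiltonian approach. In section 4, we obtain the Wess-Zumino (WZ) Lagrangian and classify all its gauge symmetries. In section 5, we fix the gauge and compute the BRST cohomology at every ghost number.

Several of our tools are known. The Darboux variables are a matrix form of the Holstein-Primakoff map, and section 5 uses its Dyson form \cite{hol}. The underlying polar decomposition is familiar from symplectic implosion \cite{gjs}. Auxiliary oscillators have been used to convert constraints on Hermitian symmetric spaces \cite{fl} and constraints from Lie algebras \cite{bpt}. The relation of solitons to the quark model is well known at large $N_c$ \cite{gs}, and a boson model describes it at finite $N_c$ for two flavors \cite{oka}. The list of nonexotic multiplets is also known \cite{ccdl,tsu,gs}, and serves here as a check.

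\section{BFT Hamiltonian for SU($N_f$) Skyrmion}

We put $N=N_f$, $n=N-2$ and $k=N_c\geq1$. Matrices of size $N$ are split into blocks of sizes $2$ and $n$, labelled by the subscripts 1 and 2. The index $\alpha$ takes the first two values, $p$ takes the last $n$, and $i,j,f$ take all $N$.

Let the hedgehog $U_0$ occupy the upper block, and rotate it as $U=AU_0A^\dagger$ with $A(t)\in{\rm U}(N)$. With $\cA=iA^\dagger\dot A$, our starting Lagrangian is
\begin{equation}
L=-E+\frac{\cI}{2}\,\omega_a\omega_a+\frac k2\,\tr\,\cA_{11},
\qquad \omega_a=\tr(\tau_a\cA_{11}).
\label{L}
\end{equation}
Here $E$ is the soliton energy, $\cI$ is the moment of inertia, and the last term is the WZW term. The overall phase of $A$ is pure gauge. For $N=3$ this is the rigid rotator without its kaonic kinetic term, as prescribed in Ref.~\cite{tsu}. For $N=2$ and $A=a^0+i\vec a\cdot\vec\tau$, it is $-E+2\cI\dot a^\mu\dot a^\mu$.

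Let us first dispose of the constraints treated in Ref.~\cite{hkp}. They appear when $A$ is replaced by a matrix $M=Ae^\rho$ with $\rho$ Hermitian, and they read $\rho\approx\pi_\rho\approx0$. With a Hermitian canonical pair $(\theta,\pi_\theta)$ they become the abelian constraints $\rho+\theta$ and $\pi_\rho-\pi_\theta$. The corresponding Lagrangian and its symmetry are
\begin{equation}
L\big(M(M^\dagger M)^{-1/2}\big)+\tr\,\Xi(\rho+\theta),
\qquad \delta\rho=-\delta\theta=\epsilon,
\label{emb}
\end{equation}
where $\Xi$ is a multiplier. For $M=a^0+i\vec a\cdot\vec\tau$, put $\theta'=(1-e^{-2\theta})/2$. The constraint becomes $a^\mu a^\mu-1+2\theta'=0$, and on it Eq.~(\ref{emb}) gives the Lagrangian of Ref.~\cite{hkp} and the rule $\delta a^\mu=\epsilon a^\mu$, $\delta\theta'=-\epsilon a^\mu a^\mu$. This step works for any Lagrangian on U($N$), including the rigid rotator. The sector $(\rho,\theta)$ decouples from what follows, so we omit it.

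Now we turn to the constraints due to the WZW term, with $N\geq3$. The momenta form a Hermitian matrix $R$ with symplectic potential $\vartheta=i\,\tr(RA^\dagger dA)$. Thus, for constant $X$,
\begin{equation}
\{A,\tr RX\}=-iAX,\quad \{R,\tr RX\}=i[X,R],\quad
R=\begin{pmatrix}S&C^\dagger\\ C&D\end{pmatrix}.
\label{pb}
\end{equation}
The Legendre transformation of Eq.~(\ref{L}) gives
\begin{equation}
H=E+\frac{J_aJ_a}{2\cI},\qquad J_a=\frac12\tr(\tau_aS),
\end{equation}
together with the constraints
\begin{equation}
C\approx0,\qquad D\approx0,\qquad T\equiv\tr R-k\approx0 .
\label{con}
\end{equation}
They commute weakly with $H$, so no further constraints arise. The constraints $D$ and $T$ are first class, whereas $\{C,C\}=0$ and
\begin{equation}
\{C_{p\alpha},\bar C_{p'\alpha'}\}
=i(\delta_{pp'}S_{\alpha'\alpha}-\delta_{\alpha\alpha'}D_{pp'}).
\label{delta}
\end{equation}
On the constraint surface $S=k/2+J_a\tau_a$ has eigenvalues $k/2\pm|J|$. Hence the $4n$ real components of $C$ are second class exactly when $|J|\neq k/2$.

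In the region $S>0$, which corresponds to $|J|<k/2$, we define
\begin{equation}
h=S^{1/2},\quad w=Ch^{-1},\quad K=D-ww^\dagger,\quad
Z=A\begin{pmatrix}h\\ w\end{pmatrix}.
\label{def}
\end{equation}
The constraints (\ref{con}) are equivalent to $w\approx K\approx T\approx0$. The surface $K=0$ has coordinates $(A,h,w)$, and on it $R=A^\dagger ZZ^\dagger A$. Expanding $\tr(Z^\dagger dZ)$, one finds there
\begin{equation}
\vartheta=i\,\tr(Z^\dagger dZ)-i\,\tr(w^\dagger dw)-\frac i2\,d\,\tr S.
\label{darb}
\end{equation}

The map $(A,h,w)\mapsto(Z,w)$ is a fiber bundle over the domain
\begin{equation}
{\cal D}=\{(Z,w):\ Z^\dagger Z-w^\dagger w>0\}.
\end{equation}
Indeed, a point of ${\cal D}$ fixes $h=(Z^\dagger Z-w^\dagger w)^{1/2}$. The two rank two matrices $Z$ and $\binom hw$ then have the same Gram matrix, so a unitary $A$ relating them exists and is unique up to a stabilizer U($n$).

By Eq.~(\ref{darb}), the kernel of $d\vartheta$ on $K=0$ is exactly the tangent space of the fibers. Its dimension $n^2$ equals the number of constraints $K$. These are therefore first class, the reduction by them is ${\cal D}$, and the only nonzero brackets on ${\cal D}$ are
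\begin{equation}
\{Z_{f\alpha},\bar Z_{f'\alpha'}\}=-i\delta_{ff'}\delta_{\alpha\alpha'},
\qquad
\{w_{p\alpha},\bar w_{p'\alpha'}\}=i\delta_{pp'}\delta_{\alpha\alpha'}.
\label{zw}
\end{equation}

Next, we introduce a complex $n\times2$ auxiliary field $\Phi$ with potential $i\,\tr(\Phi^\dagger d\Phi)$, so that its brackets are opposite to those of $w$. It has one real component for each second class constraint. The converted constraints and Hamiltonian are
\begin{equation}
\tilde\Omega=w-\Phi,\qquad
\tilde H=E+\frac{\tilde J_a\tilde J_a}{2\cI},\qquad
\tilde J_a=\frac12\tr(\tau_aZ^\dagger Z).
\label{conv}
\end{equation}
On ${\cal D}$ we have $T=\tr Z^\dagger Z-k$. By Eq.~(\ref{zw}), the functions $\tilde\Omega$, $\tilde\Omega^\dagger$, $T$ and $\tilde H$ all commute strongly there. The first class extension of an arbitrary function $F(Z,w)$ is $F(Z,w-\Phi)$.

In the gauge $\Phi=0$ we have $w=0$ and $Z=Vh$, where $V$ consists of the first two columns of $A$, and the original system is recovered. Thus Eq.~(\ref{conv}) is an exact abelian BFT conversion on the whole region $|J|<k/2$. It is real and flavor covariant, and it involves no expansion in $\Phi$ or in $1/N_c$.

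It remains to examine $|J|>k/2$. Let $\Omega_r$ be the real components of $C$, with bracket matrix $\Delta$. Let the $4n$ real auxiliary fields $\Phi^s$ have a constant bracket matrix $\sigma$. Any conversion $\Omega_r+W_{rs}\Phi^s+O(\Phi^2)$ must satisfy
\begin{equation}
\Delta+W\sigma W^T=0
\label{low}
\end{equation}
on the original constraint surface. A continuous real solution $W$ is invertible, and so trivializes the symplectic vector bundle $(\mathbb R^{4n},\Delta)$.

We restrict this bundle to a sphere $A=1$, $|J|={\rm const}>k/2$. By Eq.~(\ref{delta}) it is the sum of $n$ copies of $\mathbb C^2$, each with the imaginary part of the Hermitian form $S$. Let $\cL_\pm$ be the positive and negative eigenline bundles of $S$. They are the Hopf bundle and its complement, so $c_1(\cL_+)=-c_1(\cL_-)=\pm1$. A complex structure compatible with $\Delta$ is the given one on one of them and the opposite one on the other. The Chern number is therefore
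\begin{equation}
\pm n\,[c_1(\cL_+)-c_1(\cL_-)]=\pm2(N_f-2)\neq0,
\label{chern}
\end{equation}
and it does not depend on the basis of constraints. Hence Eq.~(\ref{low}) has no continuous real solution. At $|J|=k/2$ the constraints cease to be second class, so the quark model bound $|J|<N_c/2$ is the exact range of the real BFT conversion. To go beyond it one must give up reality, or twist the auxiliary fields as in Ref.~\cite{bgl}.

\section{Symmetry Structure of Converted Hamiltonian}

Now we derive the gauge transformations in the total Hamiltonian approach \cite{brr}. With $Y=\binom h\Phi$, the constraints $\tilde\Omega\approx K\approx0$ are equivalent to $R\approx YY^\dagger$, whose upper left block is an identity. The general generator is therefore
\begin{equation}
G=\tr\big[X_0(R-YY^\dagger)\big]+\varphi T,\qquad
X_0=\begin{pmatrix}0&\epsilon^\dagger\\ \epsilon&\eta\end{pmatrix},
\label{G}
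\end{equation}
where $\eta$ is Hermitian and $\varphi$ is real. It has $4n+n^2+1=N^2-3$ real parameters. All constraints are primary and commute weakly with $\tilde H$, so the method of Ref.~\cite{brr} puts no restriction on these parameters.

To differentiate the square root in $G$, let $x$ be the Hermitian solution of
\begin{equation}
xh+hx=-m,\qquad m=\epsilon^\dagger\Phi+\Phi^\dagger\epsilon .
\label{lyap}
\end{equation}
In an eigenbasis of $h$ one checks that it is unique and equals
\begin{equation}
x=-\frac{m+(\det h)\,h^{-1}mh^{-1}}{2\,\tr h}.
\end{equation}
Since $dS=h\,dh+dh\,h$, we have $-\tr(m\,dh)=\tr(x\,dS)$. Putting $X=X_0+{\rm diag}(x,0)$, we obtain
\begin{equation}
dG=\tr[(X+\varphi)dR]-2\,{\rm Re}\,\tr[d\Phi^\dagger(\epsilon h+\eta\Phi)].
\end{equation}
Equation (\ref{pb}) now gives $\delta A=-iA(X+\varphi)$ and $\delta R=i[X,R]$, while $\delta\Phi=i(\epsilon h+\eta\Phi)$.

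On the constraint surface, $\delta S=i[X,R]_{11}$ is reproduced by $\delta h=i(xh+\epsilon^\dagger\Phi)$, which is Hermitian by Eq.~(\ref{lyap}). Thus $\delta Y=iXY$, and the surface $R=YY^\dagger$ is preserved for every value of $T$. It follows that $T$ never appears on the right hand side of the constraint algebra, so its multiplier $\lambda$ varies by $\dot\varphi$. As a result, the gauge transformations are
\begin{equation}
\delta A=-iA(X+\varphi),\qquad \delta Y=iXY,\qquad \delta\lambda=\dot\varphi .
\label{rule}
\end{equation}

On the constraint surface $Z=AY$, and Eq.~(\ref{rule}) gives $\delta Z=-i\varphi Z$. The set of fields with a given $Z$ is a U($n$) bundle over the convex set $\Phi^\dagger\Phi<Z^\dagger Z$. It is connected, and is therefore a single orbit of the transformations with $\varphi=0$. Hence the physical phase space is
\begin{equation}
\{Z\in\mathbb C^{N\times2}:\ \tr Z^\dagger Z=k,\ {\rm rank}\,Z=2\}/{\rm U}(1)
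\ \subset\ CP^{2N_f-1},
\label{cp}
\end{equation}
with the Fubini-Study form at level $N_c$. The omitted matrices of rank one are the points with $|J|=k/2$.

By Eq.~(\ref{zw}), the gauge invariants $\bar Z_{f\alpha}Z_{f'\alpha'}$ close exactly into the spin-flavor algebra u($2N_f$). For a flavor generator $t$, the mixed generators can be written in the original variables as
\begin{equation}
\tr(Z^\dagger tZ\tau_a)=\tr\Big[V^\dagger tV\Big(\kappa\tau_a+J_a
+\frac{2J_aJ_b\tau_b}{k+2\kappa}\Big)\Big],
\quad \kappa=\sqrt{\frac{k^2}{4}-|J|^2}.
\label{sf}
\end{equation}
To see this, write $Z=Vh$ and $h=h_0+h_a\tau_a$. Then $h\tau_ah=\kappa\tau_a+2h_0h_a+2h_ah_b\tau_b$, with $J_a=2h_0h_a$ and $4h_0^2=k+2\kappa$.

At large $N_c$ and fixed spin, Eq.~(\ref{sf}) is dominated by the familiar term $(k/2)\,\tr(V^\dagger tV\tau_a)$ \cite{gs}. The full expression realizes the algebra at every $N_c$. This is a dynamical algebra, since the rotational energy commutes with spin and flavor but not with the mixed generators.

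\section{Symmetry Structure of Wess-Zumino Lagrangian}

Next, we pass to the Lagrangian. In the phase space action of the converted system, $C$, $D$ and the multipliers of $R-YY^\dagger$ are determined algebraically by their own equations of motion. Eliminating them and using Eq.~(\ref{darb}) with $w=\Phi$, we obtain up to a total derivative
\begin{equation}
\tilde L=i\,\tr(Z^\dagger\dot Z)-\tilde H(Z)-\lambda(\tr Z^\dagger Z-k),
\qquad Z=AY.
\label{Lt}
\end{equation}
The independent fields are $A$, $h$, $\Phi$ and $\lambda$. In terms of them $\tilde L=L_1+L_{WZ}$, again up to a total derivative, with
\begin{align}
L_1&=\tr(S\cA_{11})-H-\lambda(\tr S-k),\nonumber\\
L_{WZ}&=i\,\tr(\Phi^\dagger\dot\Phi)
+\tr\big(\Phi^\dagger\cA_{21}h+h\cA_{12}\Phi+\Phi^\dagger\cA_{22}\Phi\big)\nonumber\\
&\quad-\lambda\,\tr\,\Phi^\dagger\Phi-\frac{2J_aj_a+j_aj_a}{2\cI},
\label{wz}
\end{align}
where $S=h^2$ and $j_a=\frac12\tr(\tau_a\Phi^\dagger\Phi)$. Eliminating $S$ and $\lambda$ from $L_1$ returns Eq.~(\ref{L}). The new WZ term is a quartic polynomial in $h$ and $\Phi$.

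We now find the symmetries from the identities among the equations of motion \cite{shi}, without using section 3. Up to a total derivative, a general variation is
\begin{equation}
\delta\tilde L=2\,{\rm Re}\,\tr(\delta Z^\dagger\cE)-\delta\lambda\,T,
\qquad
\cE=i\dot Z-\frac{\tilde J_a}{2\cI}Z\tau_a-\lambda Z .
\end{equation}
The map $(A,h,\Phi)\mapsto Z$ is a submersion by section 2, so the equations of motion are $\cE=0$ and $T=0$.

Every variation with $\delta Z=0$ gives an algebraic identity among these equations. Writing $\delta A=-iAX$ with $X$ Hermitian, the condition $\delta Z=0$ means $\delta Y=iXY$. Hermiticity of $\delta h$ then forces $X_{11}$ to solve Eq.~(\ref{lyap}), and leaves the other blocks of $X$ free. There is also the differential identity
\begin{equation}
2\,{\rm Re}\,\tr(iZ^\dagger\cE)+\dot T=0,
\end{equation}
which corresponds to $\delta A=-i\varphi A$ and $\delta\lambda=\dot\varphi$. Together these identities give exactly the transformations (\ref{rule}). Direct substitution in Eq.~(\ref{Lt}) yields
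\begin{equation}
\delta\tilde L=k\dot\varphi
\label{inv}
\end{equation}
without use of any constraint or equation of motion.

To prove completeness, consider any gauge symmetry of $\tilde L$. By this we mean a variation which changes $\tilde L$ by a total derivative and is linear in an arbitrary function $\xi(t)$ and finitely many of its derivatives. Its coefficients may depend on $t$, on the fields and on finitely many of their derivatives. Evaluated on a solution, such a variation solves the linearized equations of motion.

The equation $\cE=0$ implies a first order differential equation for the point $[Z]$ of $CP^{2N-1}$, in which $\lambda$ does not appear. Thus $\delta[Z]$ obeys a homogeneous linear first order equation. If $\xi$ has compact support, then $\delta[Z]$ vanishes initially, and hence at all times. Functions of compact support realize any finite set of derivatives at a given time, so $\delta[Z]=0$ on shell for every $\xi$.

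Together with $\delta T=0$, this gives $\delta Z=-i\varphi Z$ with the real local parameter $\varphi=i\,\tr(Z^\dagger\delta Z)/k$. The linearized equation $\delta\cE=0$ then reads $(\dot\varphi-\delta\lambda)Z=0$, so that $\delta\lambda=\dot\varphi$. After subtracting this phase transformation we are left with $\delta Z=\delta\lambda=0$, which is the case classified above. The given symmetry therefore agrees on shell with Eq.~(\ref{rule}) for suitable local parameters, and gauge symmetries which vanish on shell are trivial \cite{ht}. The generators are also independent, since $\delta Z=0$ forces $\varphi=0$, and $\delta A=0$ then forces $X=0$.

We conclude that, for all $N_f\geq3$ and $N_c$, the two approaches give the same $N_f^2-3$ gauge symmetries. These hold off shell, and there are no others.

\section{BRST-BFV analysis of gauge fixing and physical states}

To fix the gauge, we replace $iX$ by an anti-Hermitian ghost matrix $c$ and $\varphi$ by a ghost $c_0$. We also introduce antighosts $\bar c_r$ and auxiliary fields $B_r$, with $r=1,\dots,N^2-3$. The BRST transformation is
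\begin{align}
&sA=-A(c+ic_0),\qquad sY=cY,\qquad s\lambda=\dot c_0,\nonumber\\
&sc=c^2,\qquad sc_0=0,\qquad s\bar c_r=B_r,\qquad sB_r=0,
\label{brst}
\end{align}
where $c_{11}$ is the solution of
\begin{equation}
c_{11}h+hc_{11}+c_{12}\Phi+\Phi^\dagger c_{21}=0.
\label{c11}
\end{equation}
If $h$ were a general complex matrix and $c_{11}$ were independent, Eq.~(\ref{brst}) would be the nilpotent differential of a ${\rm U}(N)\times{\rm U}(1)$ action. Our fields are obtained from these by imposing $h-h^\dagger=0$ and Eq.~(\ref{c11}), which is $s(h-h^\dagger)=0$. This pair of conditions is preserved by $s$, so $s^2=0$ holds off shell.

Let $F^r$ be the real components of $(\Phi,\ \cA_{22}-\lambda,\ \dot\lambda)$, and let $\gamma_0$ be a constant. Adding $s[\bar c_r(F^r+\gamma_0B_r/2)]$ to Eq.~(\ref{Lt}), we arrive at
\begin{align}
L_{eff}&=\tilde L+B_rF^r+\frac{\gamma_0}{2}B_rB_r-\bar c_r\,sF^r,\nonumber\\
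sF&=\big(c_{21}h+c_{22}\Phi,\ -i\dot c_{22}-[\cA,c]_{22},\ \ddot c_0\big).
\end{align}
By Eq.~(\ref{inv}) and nilpotency, $sL_{eff}=k\dot c_0$, so the action is BRST invariant. For $\gamma_0=0$ the new symmetries are fixed by $\Phi=0$. This condition has no Gribov copies: it requires $h=(Z^\dagger Z)^{1/2}$ and $V=Zh^{-1}$, and leaves only the original ${\rm U}(n)\times{\rm U}(1)$ freedom.

Next, we construct the BRST operator of Batalin, Fradkin and Vilkovisky \cite{bfv}. The square root $h$ is first removed by the complex transformation
\begin{equation}
A'=Ag^{-1},\qquad R'=gRg^{-1},\qquad g={\rm diag}(h,1).
\end{equation}
It changes $\vartheta$ by the exact form $-i\,\tr(h\,dh)$, and is therefore canonical. The constraint surface becomes $R'_{21}=\Phi$, $R'_{12}=S\Phi^\dagger$, $R'_{22}=\Phi\Phi^\dagger$ and $T=0$. With
\begin{equation}
y=\Phi^\dagger,\qquad u=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad
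\cR=uR'u^{-1},
\end{equation}
block multiplication shows that these equations are equivalent to
\begin{equation}
\chi\equiv R'_{21}-\Phi=0,\qquad \cR_{12}=0,\qquad \cR_{22}=0,\qquad
\tr\,\cR=k .
\label{poly}
\end{equation}
These constraints are polynomial and make sense for all values of the spin. Since $y$ commutes with $R'$, they contain no product of noncommuting variables.

We quantize the primed variables. Put $b=A'^{-1}$, and take as wave functions the polynomials in $b_{if}$, $(\det b)^{-1}$ and $y_{\alpha p}$. These are finite sums of matrix elements of U($N$) times Fock states, on which
\begin{equation}
R'_{ij}=b_{if}\frac{\partial}{\partial b_{jf}},\qquad
\Phi_{p\alpha}=\frac{\partial}{\partial y_{\alpha p}} .
\end{equation}
The change of variables $z=ub$ preserves this space, and the chain rule gives
\begin{equation}
\cR_{ij}=z_{if}\frac{\partial}{\partial z_{jf}},\qquad
\chi_{p\alpha}=-\frac{\partial}{\partial y_{\alpha p}}\Big|_z .
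\end{equation}
The $4n$ operators $\chi_{p\alpha}$ and $\cR_{\alpha p}$ commute with one another. Hence, with anticommuting ghosts $\gamma$ and $\gamma'$,
\begin{equation}
Q=\gamma^{p\alpha}\chi_{p\alpha}+\gamma'^{\alpha p}\cR_{\alpha p},\qquad Q^2=0 .
\label{Q}
\end{equation}
States are polynomials in the ghosts, and their degree is the ghost number $q$.

We add to $\cR_{11}$ and $\cR_{22}$ the usual ghost bilinears, which rotate $\gamma'$ and make them commute with $Q$. The original first class constraints, which are the last two in Eq.~(\ref{poly}), are then imposed directly on the states. Since $\cR_{11}\approx Z^\dagger Z$ classically, the spin operator is $\frac12\tr(\tau_a\cR_{11})$.

The first term of $Q$ is, up to sign, the de Rham differential on polynomials in $y$. Its cohomology consists of the constants, so by the K\"unneth formula $y$ and $\gamma$ drop out. The second term computes the cohomology of the abelian algebra $\mathfrak n$ spanned by the $\cR_{\alpha p}$, with values in the functions of $z$. By the Peter-Weyl theorem these functions form $\bigoplus_\Lambda V_\Lambda\otimes F_\Lambda$. Here $V_\Lambda$ carries the $\cR_{ij}$, $F_\Lambda$ is the flavor multiplet, and both have highest weight $\Lambda=(\Lambda_1\geq\dots\geq\Lambda_N)$.

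We now use Kostant's theorem \cite{kos} in the following form. Let $\nu=(N-1,\dots,1,0)$. The irreducible ${\rm gl}(2)\oplus{\rm gl}(n)$ module of highest weight $\mu$ occurs in $H^q(\mathfrak n,V_\Lambda)$ if and only if $\mu+\nu$ is obtained from $\Lambda+\nu$ by a permutation with $q$ inversions, and it then occurs once.

The original first class constraints select $\mu=(k/2+J,\,k/2-J,\,0,\dots,0)$, where $J$ is the spin and $2J\equiv k$ modulo 2. Thus
\begin{equation}
\mu+\nu=\Big(\frac k2+J+n+1,\ \frac k2-J+n,\ n-1,\dots,1,0\Big).
\end{equation}
The first entry is always the largest, and there are three cases for the second.
If $J\leq k/2$, the sequence is strictly decreasing, so $q=0$ and $\Lambda=\mu$.
If $k/2<J\leq k/2+n$, two entries coincide and no $\Lambda$ exists.
If $J>k/2+n$, the second entry is negative and must pass the last $n$ entries, so $q=n$.
Writing $[J]$ for the spin multiplet, we obtain the complete cohomology
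\begin{align}
H^0(Q)&=\bigoplus_{J\leq k/2}F_{(k/2+J,\,k/2-J,\,0,\dots,0)}\otimes[J],\nonumber\\
H^n(Q)&=\bigoplus_{J>k/2+n}F_{(k/2+J,\,-1,\dots,-1,\,k/2-J+n)}\otimes[J],\nonumber\\
H^q(Q)&=0\qquad(q\neq0,n).
\label{coh}
\end{align}
On each summand $\tilde H=E+J(J+1)/2\cI$. A further ordering constant of the kind considered in Ref.~\cite{hkp} would only redefine $E$.

The states of ghost number zero can be written explicitly. Let $\zeta_{\alpha f}=b_{\alpha f}+y_{\alpha p}b_{pf}$ be the first two rows of $z$. Every homogeneous polynomial of degree $k$ in $\zeta$ solves Eq.~(\ref{poly}). By Cauchy's formula, these polynomials decompose as in the first line of Eq.~(\ref{coh}), so they exhaust it:
\begin{equation}
H^0(Q)={\rm Sym}^{N_c}(\mathbb C^{N_f}\otimes\mathbb C^2).
\label{sym}
\end{equation}
Classically $Z^\dagger\approx(1,y)A'^{-1}=\zeta$, while $Z$ consists of the first two columns of $A'R'$. The latter act on these states as $\partial/\partial\zeta$. The spin-flavor generators of section 3 thus become $\zeta\,\partial/\partial\zeta$, and act irreducibly on Eq.~(\ref{sym}). Requiring the real generators to be Hermitian then fixes the inner product up to normalization. It is the positive Fock product.

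It is instructive to compare this with the rigid rotator of finite kaonic inertia. On states obeying $D=T=0$, its kaonic energy is proportional to
\begin{equation}
R_{\alpha p}R_{p\alpha}+R_{p\alpha}R_{\alpha p}=2(R_{\alpha p})^\dagger R_{\alpha p}+nk .
\end{equation}
It is minimal exactly when all $R_{\alpha p}$ annihilate the state. These are the equations solved by the states (\ref{sym}) at $y=0$, so $H^0(Q)$ is the lowest kaonic level of the rotator.

For $N_f=N_c=3$, Eq.~(\ref{coh}) gives the spin $1/2$ octet and the spin $3/2$ decuplet at ghost number zero, as in Ref.~\cite{tsu}. Spin $5/2$ is absent, and the spins $7/2,9/2,\dots$ appear at ghost number one. For $N_f=2$ there are no ghosts, the two towers join, and one recovers the unbounded two-flavor spectrum \cite{anw}. Adding flavors therefore removes the $N_f-2$ lowest spins above $N_c/2$ and moves all higher ones to ghost number $N_f-2$.

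\section{Conclusions}

We have extended the two-flavor analysis of Ref.~\cite{hkp} to every number of flavors and colors, including the second class constraints generated by the WZW term. Their real BFT conversion exists in closed form for $|J|<N_c/2$, and is obstructed by the Chern number (\ref{chern}) above this bound. The Hamiltonian and Lagrangian approaches lead to the same complete set of off-shell gauge symmetries. The gauge invariants realize the spin-flavor algebra exactly. The BRST cohomology is given by Eq.~(\ref{coh}), and its ghost number zero part is the symmetric quark model multiplet.

These results are exact for the collective Lagrangian (\ref{L}), and do not include the vibrational modes of the Skyrme field. The operator (\ref{Q}) is not Hermitian in the kinematical inner product, and we have constructed a physical inner product only at ghost number zero. At the classical level, quark masses can be included by evaluating the mass term on the first class field $Z(Z^\dagger Z)^{-1/2}$ in place of $V$. The quantum spectrum with this term deserves further study.

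\end{document}
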